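\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}

\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\suc}{succ}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\n}[1]{\dot{#1}}
\newcommand{\re}{{\restriction}}
\newcommand{\cat}{{}^\frown}

\begin{document}
\begin{center}
{\Large Q--Sets and the Borel Conjecture}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
The Borel Conjecture is consistent with the existence of an uncountable
Q--set. This answers a question of Judah and Shelah. In fact the Borel
Conjecture can hold while every set of $\aleph_1$ reals is a Q--set. It can
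also hold while the old reals are not null and the Q--sets are exactly the
universally null sets of size at most $\aleph_1$ (section \ref{sec:models}).
We iterate a Laver forcing whose nodes branch into random Boolean functions
(section \ref{sec:forcing}), and prove preservation theorems for ``not strong
measure zero'' (section \ref{sec:smz}) and ``not null'' (section
\ref{sec:random}). A diagram on page \pageref{diagram} shows how they fit
together.

The approach is taken from Kellner and Shelah \cite{KS}: to keep old sets
large through an iteration, one preserves each single generic real over a
countable model, in a way that respects interpretations. The iteration
theorem we need is proved in \cite{GK}.

\tableofcontents

\section{Notation and Basic Results}\label{sec:basic}

Reals are elements of $2^\omega$, and $[s]$ is the basic clopen set given by
$s\in 2^{<\omega}$. By $N$ we denote a countable elementary submodel of some
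large $H(\chi)$ which contains the forcing at hand and its parameters.
Stronger conditions are smaller. Inside a forcing statement, a Borel set
stands for the evaluation of its code.

\subsection*{The Problem}

A set $X$ of reals is a Q--set if each of its subsets is relatively
$F_\sigma$. It is universally null if it is null for every atomless finite
Borel measure. It has strong measure zero (smz) if for every sequence $(m_i)$
of natural numbers there are $s_i\in 2^{m_i}$ with
$X\subseteq\bigcup_i[s_i]$. The Borel Conjecture (BC) says that smz sets are
countable. Laver \cite{Laver} proved it consistent. For the classical facts
about these notions see \cite{Miller84}.

Under Martin's Axiom, all sets of size less than $2^{\aleph_0}$ are Q--sets,
but they are smz as well. Judah and Shelah showed that a Q--set need not be
smz \cite{JS88}, and that an uncountable Q--set can coexist with a non--null
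set of size $\aleph_1$ \cite{JS91}. They asked whether an uncountable Q--set
can coexist with BC \cite[Problem 11.11]{Miller}. To our knowledge this has
remained open. The usual forcing for Q--sets adds Cohen reals, and adding
these cofinally often makes sets of size $\aleph_1$ smz. An
$\omega^\omega$--bounding iteration over a model of CH cannot work either,
since by a theorem of Rothberger BC implies $\mathfrak b>\aleph_1$.

\begin{Thm}\label{thm:all}
Assume GCH. There is a proper $\aleph_2$--cc forcing which forces:
$2^{\aleph_0}=\aleph_2$, BC holds, and every set of reals of size $\aleph_1$
is a Q--set.
\end{Thm}

\begin{Thm}\label{thm:null}
Assume GCH. There is a proper $\aleph_2$--cc forcing which forces:
$2^{\aleph_0}=\aleph_2$, BC holds, $2^\omega\cap V$ is not null, and a set of
reals is a Q--set iff it is universally null and of size at most $\aleph_1$.
\end{Thm}

Hausdorff constructed a universally null set of size $\aleph_1$ in ZFC. So
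each of the two theorems answers the question.

\subsection*{Laver Forcing for an Ideal}

Let $J$ be a proper ideal on a countable set $\Omega$ which contains the
finite sets, and let $J^+$ consist of the subsets of $\Omega$ not in $J$. A
condition of $\bL(J)$ is a tree $p\subseteq\Omega^{<\omega}$ with a stem $s$
such that $\suc_p(t):=\{w:\,t\cat w\in p\}$ is in $J^+$ whenever
$s\subseteq t\in p$. The order is inclusion. The generic branch is called
$\bar w=(w_n)_{n\in\omega}$.

Let $p^{[t]}$ be the set of nodes of $p$ comparable with $t$. We write
$q\leq_0p$ if $q\leq p$ and the stems agree. For $D$ open dense, $q$
\emph{secures} $D$ if each branch of $q$ has an initial segment $t$ with
$q^{[t]}\in D$. This property is inherited by stronger conditions.

The next two lemmas are standard; the arguments are Laver's.

\begin{Lem}\label{lem:pure}
Given $p$, a sentence $\varphi$ and an open dense $D$, there is a $q\leq_0p$
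deciding $\varphi$, and there is a $q\leq_0p$ securing $D$.
\end{Lem}

\begin{proof}
In either case, call a node $t$ extending the stem good if some
$q\leq_0p^{[t]}$ is as required. If $\{w:\,t\cat w\text{ is good}\}\in J^+$,
then $t$ is good: take the union of the witnesses, in the first case after
passing to a set in $J^+$ on which they decide $\varphi$ the same way. So if
the stem is not good, there is a $p'\leq_0p$ without good nodes. But some
$q\leq p'$ decides $\varphi$ (or is in $D$), and its stem is good.
\end{proof}

Let $\n x$ be a name for an element of a product $\prod_n F_n$ of finite sets,
where $(F_n)\in V$. Call $x\in V$ a \emph{pure limit} of $\n x$ at $p$ if for
each $m$ some $q\leq_0p$ forces $\n x\re m=x\re m$. Repeated use of Lemma
\ref{lem:pure} shows that pure limits exist.

\begin{Lem}\label{lem:fusion}
Let $q$ be a condition with stem $s$. For $s\subseteq t\in q$ let $p_t\in N$
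be a condition with stem $t$, such that $t\subseteq u$ implies $p_u\leq p_t$.
\begin{enumerate}
\item $q^{[t]}\leq p_t$. So $q$ forces $p_t\in G$ whenever
$s\subseteq t\subset\bar w$.
\item If all the $p_t$ with $t$ of a certain length secure $D$, then $q$
forces $p_u\in D\cap N\cap G$ for all sufficiently long $u\subset\bar w$.
\end{enumerate}
In particular, $\bL(J)$ is proper.
\end{Lem}

\begin{proof}
Each $u\in q$ extending $t$ is the stem of $p_u\subseteq p_t$. This gives (1).
For (2), let $t\subset\bar w$ have the given length. By absoluteness of
wellfoundedness, $p_t^{[v]}\in D$ for some $v\subset\bar w$, and
$p_u\leq p_t^{[v]}$ if $u$ extends $t$ and $v$.

For properness, list the open dense sets in $N$ as $(D_i)$. Given $p_s\in N$,
choose recursively, for all $w\in\suc_{p_t}(t)$, a condition
$p_{t\cat w}\leq_0p_t^{[t\cat w]}$ in $N$ which secures $D_{|t|-|s|}$.
\end{proof}

\section{Preservation}\label{sec:pres}

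For sequences $f,h$ of clopen sets, put
$C(f):=2^\omega\setminus\bigcup_nf(n)$, let $f\cup h$ be the termwise union,
and let $f^{\geq j}$ be $f$ with the first $j$ terms replaced by $\emptyset$.
A real $\eta$ \emph{passes} $f$ if $\eta\in C(f^{\geq j})$ for some $j$.
A \emph{scale} is an increasing $\ell\in\omega^\omega$ with $\ell(n)\geq n^2$.

\begin{Def}\label{def:tests}
We use the following classes $\cC$ of \emph{tests}.
\begin{enumerate}
\item $\cC_{\Leb}$ consists of the $f$ with $\Leb(f(n))\leq2^{-n}$ for all $n$.
\item For a scale $\ell$, say that $f$ has \emph{width} $k$ if each $f(n)$ is
a union of at most $2^{k(n+1)}$ sets $[s]$ with $s\in2^{\ell(n)}$.
$\cC_\ell$ consists of the $f$ which have some width.
\end{enumerate}
$\Gen_\cC(N)$ is the set of reals passing all tests in $\cC\cap N$.
\end{Def}

\noindent Notes:\\
1. $\Gen_{\cC_{\Leb}}(N)$ is the set of random reals over $N$. By
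Borel--Cantelli, $\Gen_{\cC_\ell}(N)$ has measure 1 as well.\\
2. Formally, a width is coded into each term of a test in $\cC_\ell$. In this
way both kinds of classes are closed subsets of $\omega^\omega$.\\
3. The union of two tests of width $k$ has width $k+1$.

The next lemma lets us treat ``not smz'' the way positivity is treated in
\cite[Lemma 2.3]{KS}.

\begin{Lem}\label{lem:smz}
\begin{enumerate}
\item If $Y$ is not smz, there is a scale $\ell$ such that $Y$ meets
$\Gen_{\cC_\ell}(N)$ for every $N$.
\item If $Y$ is smz, then for every sequence $(m_n)$ there are $z_n\in2^\omega$
such that each $y\in Y$ is in $[z_n\re m_n]$ for infinitely many $n$. In
particular, every $\cC_\ell$ contains a test that no element of $Y$ passes.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $(m_i)$ witness that $Y$ is not smz. Divide $\omega$ into intervals
$I_n$ of size $(n+1)2^{n(n+1)}$, and choose a scale with $\ell(n)\geq m_i$ for
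$i\in I_n$. Let $f_r\in\cC_\ell$ have width $k_r$, for $r\in\omega$. Then
$U_n:=\bigcup\{f_r(n):\,r,k_r\leq n\}$ is covered by sets $[s_i]$ with
$s_i\in2^{m_i}$, $i\in I_n$. So some $y\in Y$ lies in no $U_n$, and this $y$
passes every $f_r$.

(2) Split $\omega$ into infinitely many infinite sets, and apply the
definition of smz to each of the corresponding subsequences.
\end{proof}

\begin{Def}\label{def:strong}
\begin{enumerate}
\item Let $\n f_1,\dots,\n f_r$ be $P$--names for tests. Tests
$f^*_1,\dots,f^*_r$ \emph{interpret} them below $p$ if there are
$p\geq p^0\geq p^1\geq\dots$ such that $p^m$ forces
$\n f_i\re m=f^*_i\re m$ for all $i$.
\item $P$ \emph{strongly preserves $\cC$--generics} if the following holds.
Whenever $p$, the $\n f_i$ and the $f_i^*$ are as in (1) and belong to $N$, and
$\eta\in\Gen_\cC(N)$, some $N$--generic $q\leq p$ forces
$\eta\in\Gen_\cC(N[G])$, and forces $\eta\in C(\n f_i^{\geq j})$ for all $i,j$
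with $\eta\in C((f^*_i)^{\geq j})$.
\end{enumerate}
\end{Def}

This is ``tools--preservation'' for the relations ``$\eta\in C(f^{\geq j})$'',
which are closed in $f$. For $\cC_{\Leb}$ it agrees with strong preservation of
generics in the sense of Kellner and Shelah \cite[Lemma 6.4]{KS}. We quote
Shelah's first preservation theorem (\cite[XVIII \S3]{Sh}, \cite{tools}) in the
form given in \cite[Theorem 2.4]{GK}:

\begin{Thm}\label{thm:iter}
If all iterands of a countable support iteration are forced to be proper and to
strongly preserve $\cC$--generics, then a dense subforcing of the limit
strongly preserves $\cC$--generics.
\end{Thm}

(The theorem is formulated there for arithmetical relations. For $\cC_\ell$ we
use it relativized to the ground model real $\ell$, which is assumed to be in
every $N$. The parameter has no effect on the proof.)

\begin{Cor}\label{cor:iter}
Let $P$ be the limit of a countable support iteration of proper forcings.
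\begin{enumerate}
\item If the iterands strongly preserve $\cC_\ell$--generics for each scale
$\ell\in V$, then a set which is not smz in $V$ is not smz in $V[G]$.
\item If they strongly preserve $\cC_{\Leb}$--generics, then a set which is not
null in $V$ is not null in $V[G]$.
\end{enumerate}
\end{Cor}

\begin{proof}
Let $Y$ be the set. Take $\cC=\cC_\ell$ from Lemma \ref{lem:smz}(1), or
$\cC=\cC_{\Leb}$, respectively. If the claim fails, some $p$ in the dense
subforcing forces that no element of $Y$ passes some test $\n f$. Choose $N$
containing $p,\n f$, and $\eta\in Y\cap\Gen_\cC(N)$. Then some $q\leq p$ forces
that $\eta$ passes $\n f$, a contradiction.
\end{proof}

To verify Definition \ref{def:strong}, let $j_i$ be minimal with
$\eta\in C((f^*_i)^{\geq j_i})$, and set
\begin{equation}\label{eq:merge}
f^*:=\bigcup_i(f^*_i)^{\geq j_i},\qquad \n f:=\bigcup_i\n f_i^{\geq j_i}.
\end{equation}
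Then $\eta\in C(f^*)$, and $p^m$ forces $\n f\re m=f^*\re m$. We may assume that
$(p^m)\in N$. What has to be found is an $N$--generic $q\leq p$ forcing
$\eta\in C(\n f)\cap\Gen_\cC(N[G])$.

For $\bL(J)$ this can be done one node at a time. A \emph{test name} is a name
forced to be in $\cC$, and in the case of $\cC_\ell$ forced to have some fixed
width. Every test in $N[G]$ is the value of a test name in $N$.

\begin{Lem}\label{lem:criterion}
Fix $\cC$, $\bL(J)$, $N$ and $\eta$. Let $\cG\subseteq N$ be a set of pairs
$(p,\n f)$, where $p$ is a condition and $\n f$ a name for a sequence of clopen
sets. Assume that for each $(p,\n f)\in\cG$, with $s$ the stem of $p$:
\begin{itemize}
\item[(a)] If $p$ forces $\n f(n)=U$, then $\eta\notin U$.
\item[(b)] Let $D\in N$ be open dense and $\n h\in N$ a test name. Then for all
$w$ in some set in $J^+$ there are $j\in\omega$ and $p'\leq_0p^{[s\cat w]}$
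securing $D$ such that $(p',\n f\cup\n h^{\geq j})\in\cG$.
\end{itemize}
Then for each $(p,\n f)\in\cG$ some $N$--generic $q\leq p$ forces
$\eta\in C(\n f)\cap\Gen_\cC(N[G])$.
\end{Lem}

\begin{proof}
List the open dense sets and the test names of $N$ as $(D_i)$ and $(\n h_i)$.
Start with $(p_s,\n f_s):=(p,\n f)$. If $(p_t,\n f_t)\in\cG$ is defined and
$|t|=|s|+i$, apply (b) to $D_i$ and $\n h_i$. The $w$ obtained form
$\suc_q(t)$, and the pairs obtained are the $(p_{t\cat w},\n f_{t\cat w})$.
By Lemma \ref{lem:fusion}, the resulting $q\leq p$ is $N$--generic.

Let $q\in G$, $s\subseteq t\subset\bar w$ and $n\in\omega$. We claim that
$\eta\notin\n f_t[G](n)$. Otherwise $\eta\in U:=\n f_t[G](n)$. The conditions
deciding $\n f_t(n)$ form one of the $D_i$. So for some $u$ with
$t\subseteq u\subset\bar w$, the condition $p_u$ forces $\n f_t(n)=U$, and hence
$U\subseteq\n f_u(n)$. This is excluded by (a), once (a) is read in the
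following form, which is the one we assume and will verify:
\begin{itemize}
\item[(a)] If $U$ is clopen and $p$ forces $U\subseteq\n f(n)$, then
$\eta\notin U$.
\end{itemize}
So $\eta\in C(\n f_t[G])$ for all such $t$. Therefore $\eta\in C(\n f[G])$, and
$\eta$ passes each $\n h_i[G]$.
\end{proof}

\section{Forcing with Random Boolean Functions}\label{sec:forcing}

Let $\Omega_i$ be the set of functions from $2^i$ to $2$, and
$\Omega:=\bigcup_i\Omega_i$. For $w\in\Omega_i$ and $x\in2^\omega$ put
$\|w\|:=i$ and $w(x):=w(x\re i)$. For $R\subseteq\Omega$ put
$\mu_i(R):=|R\cap\Omega_i|/|\Omega_i|$.

A \emph{pattern} is a finite partial function $\sigma$ from $2^\omega$ to $2$.
Let
\[ \Omega[\sigma]:=\{w\in\Omega:\,w(x)=\sigma(x)\text{ for all }
x\in\dom\sigma\}. \]
For large $i$ we have $\mu_i(\Omega[\sigma])=2^{-|\sigma|}$, and finitely many
given patterns with disjoint domains define $\mu_i$--independent events. We say
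that $\sigma$ \emph{kills} $R$ if $\lim_i\mu_i(R\cap\Omega[\sigma])=0$.

\begin{Def}
For $X\subseteq2^\omega$ and $g:X\to2$, let $J_g$ be the family of all
$R\subseteq\Omega$ that are killed by some pattern $\sigma\subseteq g$. Let
$\bL_g:=\bL(J_g)$.
\end{Def}

$J_g$ is a proper ideal containing the finite sets, and $g$ can be read off
from it. So $\bL_g$ is proper and has size $2^{\aleph_0}$. Averaging over
Boolean functions with a few prescribed values also occurs, for another
purpose, in the measured creatures of Ros{\l}anowski and Shelah \cite{RS}.

\begin{Lem}\label{lem:effect}
$\bL_g$ forces:
\begin{enumerate}
\item $g^{-1}\{1\}$ is relatively $F_\sigma$ in $X$.
\item No uncountable set of reals $Y\in V$ is smz.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) For $x\in X$ the set $\{w:\,w(x)\neq g(x)\}$ is in $J_g$, so it can be
removed from all successor sets of a given condition, from the stem on. Hence
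$w_n(x)=g(x)$ for almost all $n$, and
\[ g^{-1}\{1\}=X\cap\bigcup_m\bigcap_{n\geq m}\{x:\,w_n(x)=1\}. \]

(2) We follow \cite{Laver}. Otherwise, by Lemma \ref{lem:smz}(2), some $p$
forces that each $y\in Y$ is in $[\n z_n\re\|w_n\|]$ for infinitely many $n$.
Choose $N$ containing $p$ and $(\n z_n)$, and $y\in Y\setminus N$.

Let $p'\in N$ have a stem $t$ of length $n$, and let $z\in N$ be a pure limit of
$\n z_n$ at $p'$. Fix $j$ with $y\re j\neq z\re j$. In $N$ there is a
$p_t\leq_0p'$ which forces $\n z_n\re j=z\re j$ and has $\|w\|\geq j$ for all
$w\in\suc_{p_t}(t)$. It forces $y\notin[\n z_n\re\|w_n\|]$. Do this first for
$p'=p$, and then recursively for all the conditions $p_t^{[t\cat w]}$. Lemma
\ref{lem:fusion}(1) gives a $q\leq p$ forcing $y\notin[\n z_n\re\|w_n\|]$ for
almost all $n$, a contradiction.
\end{proof}

Both preservation theorems rest on the fact that a set of positive density can
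strongly bias the values $w(x)$ only by involving one of countably many
points.

\begin{Lem}\label{lem:rare}
Let $L\subseteq\omega$ be infinite and $\mu_i(R)\geq c>0$ for $i\in L$. Call a
pattern $\tau$ \emph{rare} for $(R,L)$ if
\[ \mu_i(R\cap\Omega[\tau])<2^{-|\tau|-1}\mu_i(R)
\quad\text{for almost all }i\in L. \]
\begin{enumerate}
\item A family of rare patterns of the same size with pairwise disjoint domains
is finite.
\item Some countable $E\subseteq2^\omega$ meets the domain of every rare
pattern.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Take $M$ members of the family, of size $k$, and let $Z$ be the average of
the indicator functions of the corresponding sets $\Omega[\tau]$. For large $i$,
independence gives $\int|Z-2^{-k}|\,d\mu_i\leq M^{-1/2}$. So for large $i\in L$,
\[ 2^{-k}\mu_i(R)-M^{-1/2}\leq\int_RZ\,d\mu_i<2^{-k-1}\mu_i(R). \]
Hence $M^{-1/2}>2^{-k-1}c$, which bounds $M$.

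(2) The empty pattern is not rare. For each $k\geq1$ take a maximal family as in
(1) of patterns of size $k$, and let $E$ be the union of all their domains.
\end{proof}

\begin{Lem}\label{lem:minimal}
For any $R\subseteq\Omega$, only countably many patterns are minimal (under
inclusion) among those killing $R$.
\end{Lem}

\begin{proof}
Otherwise infinitely many of them have the same size. By the $\Delta$--system
lemma, infinitely many have the form $\sigma\cup\tau_n$, where $\sigma$ and the
nonempty $\tau_n$ have pairwise disjoint domains. By minimality $\sigma$ does
not kill $R$. So $\mu_i(R\cap\Omega[\sigma])$ is bounded away from $0$ on some
infinite $L$. All $\tau_n$ are rare for $(R\cap\Omega[\sigma],L)$, contradicting
Lemma \ref{lem:rare}(1).
\end{proof}

\section{Preservation for Strong Measure Zero}\label{sec:smz}

Throughout this section $g$ is arbitrary, $\ell$ is a scale, and
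$\cC=\cC_\ell$.

\begin{Thm}\label{thm:smz}
$\bL_g$ strongly preserves $\cC_\ell$--generics.
\end{Thm}

The main point is the following lemma. In its proof we replace a randomly
chosen test by the set of its likely values, as is usual for random forcing
(cf.\ \cite{BJ}). Lemma \ref{lem:rare} makes the resulting estimate survive
conditioning on any finite part of $g$.

\begin{Lem}\label{lem:main}
Assume that $N$ contains a test $f^*$, a sequence $(W_m)_{m\in\omega}$ of sets in
$J_g^+$, and a family $(f_{m,w}:\,m\in\omega,\,w\in W_m)$ of tests of width $k$
with $f_{m,w}\re m=f^*\re m$. Let $\eta\in C(f^*)\cap\Gen_\cC(N)$. Then
\[ W:=\{w:\,\text{for some }m,\ w\in W_m\text{ and }\eta\in C(f_{m,w})\} \]
is in $J_g^+$.
\end{Lem}

\begin{proof}
Working in $N$, we choose patterns
$\sigma_0\subseteq\sigma_1\subseteq\dots\subseteq g$, infinite sets
$L_m\subseteq\omega$ and countable sets $E_m\subseteq2^\omega$.

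Given $\sigma_m$, put $R_m:=W_m\cap\Omega[\sigma_m]$. As $\sigma_m$ does not kill
$W_m$, there are $c_m>0$ and an infinite $L_m$ with $\mu_i(R_m)\geq c_m$ for
$i\in L_m$. For these $i$, let $\nu_{m,i}$ be the uniform probability measure on
$R_m\cap\Omega_i$, and let $h_{m,i}(n)$ be the union of all $[s]$,
$s\in2^{\ell(n)}$, such that
\[ \nu_{m,i}\{w:\,[s]\subseteq f_{m,w}(n)\}>2^{-n}. \]
The sum of the left side over all $s\in 2^{\ell(n)}$ is at most $2^{k(n+1)}$. So
$h_{m,i}$ is a test of width $k+1$. Each of its terms has only finitely many
possible values. Thin out $L_m$ to a set $\{i_0<i_1<\dots\}$ such that
$h_{m,i_r}(n)=h_{m,i_n}(n)$ whenever $r\geq n$. After that, let $E_m$ be given by
Lemma \ref{lem:rare}(2) for $(R_m,L_m)$.

By bookkeeping we arrange that $g\re E\subseteq\bigcup_m\sigma_m$, where
$E:=\bigcup_mE_m$. Finally put
\[ h(n):=\bigcup\{h_{m,i}(n):\,m\leq n,\ i\in L_m\}. \]
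At most $(n+1)^2$ different sets occur in this union. So $h$ is a test of width
$k+3$, and $h\in N$.

Now work in $V$. Fix $m_0$ such that $\eta\notin h(n)$ for $n\geq m_0$. Let
$m\geq m_0$ and $i\in L_m$. If $n<m$, then $\eta\notin f^*(n)=f_{m,w}(n)$ for all
$w\in W_m$. If $n\geq m$, then $\eta\notin h_{m,i}(n)$, so
$\nu_{m,i}\{w:\,\eta\in f_{m,w}(n)\}\leq2^{-n}$. Summing over $n$ gives
\begin{equation}\label{eq:most}
\nu_{m,i}(W)\geq1-2^{1-m}.
\end{equation}

Let $\sigma\subseteq g$ be any pattern. Write $\sigma=\sigma'\cup\tau$ with
$\dom\sigma'\subseteq E$ and $\dom\tau\cap E=\emptyset$. Choose $m\geq m_0$ such
that $\sigma'\subseteq\sigma_m$ and $m\geq|\tau|+3$. The pattern $\tau$ is not
rare for $(R_m,L_m)$. So $\nu_{m,i}(\Omega[\tau])\geq2^{-|\tau|-1}$ for
infinitely many $i\in L_m$. Since $R_m\subseteq\Omega[\sigma']$, we get from
\eqref{eq:most} that for these $i$
\[ \mu_i(W\cap\Omega[\sigma])\geq c_m\,\nu_{m,i}(W\cap\Omega[\tau])
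\geq c_m2^{-|\tau|-2}. \]
So $\sigma$ does not kill $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smz}]
Fix $N$ and $\eta\in\Gen_\cC(N)$. Let $\cG$ consist of the pairs $(p,\n f)\in N$
such that $\n f$ is a test name which has a pure limit $f^*\in N$ at $p$ with
$\eta\in C(f^*)$. We check the assumptions of Lemma \ref{lem:criterion}.

(a) If $p$ forces $U\subseteq\n f(n)$, then $U\subseteq f^*(n)$, so
$\eta\notin U$.

(b) Let $s$ be the stem of $p$. In $N$, choose $p_m\leq_0p$ securing $D$ and
forcing $\n f\re m=f^*\re m$. Put $W_m:=\suc_{p_m}(s)$. For $w\in W_m$ let
$(f_{m,w},h_{m,w})$ be a pure limit of the sequence of pairs
$(\n f(n),\n h(n))_{n\in\omega}$ at $p_m^{[s\cat w]}$. By Lemma \ref{lem:main},
the set of $w$ such that $\eta\in C(f_{m,w})$ for some $m$ is in $J_g^+$. For
such $w$ and $m$, the test $h_{m,w}$ is in $N$, so
$\eta\in C(h_{m,w}^{\geq j})$ for some $j$. Then $f_{m,w}\cup h_{m,w}^{\geq j}$
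witnesses that $(p_m^{[s\cat w]},\n f\cup\n h^{\geq j})\in\cG$.

Now let $\n f$, $f^*$ and $(p^m)$ be as in \eqref{eq:merge}. The condition $p^1$
decides the widths of the $\n f_i$. After changing $\n f$ outside of $p^1$, we
may therefore assume that it is a test name, say of width $k$. In $N$, choose
for each $m\geq1$ a pure limit $e_m$ of $\n f$ at $p^m$. Then
$e(n):=\bigcup_{1\leq m\leq n}e_m(n)$ defines a test $e\in N$ of width $k+1$.
Fix $m\geq1$ with $\eta\in C(e^{\geq m})$. As $e_m\re m=f^*\re m$, we get
$\eta\in C(e_m)$. So $(p^m,\n f)\in\cG$, and Lemma \ref{lem:criterion} provides
the required $q$.
\end{proof}

\section{Preservation for Random}\label{sec:random}

Now let $\cC=\cC_{\Leb}$. Here $g$ cannot be arbitrary: two disjoint sets of
full outer measure cannot keep that property once a Borel set separates them.

\begin{Thm}\label{thm:random}
If $\dom g$ is universally null, then $\bL_g$ strongly preserves
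$\cC_{\Leb}$--generics.
\end{Thm}

\begin{Def}
$J$ is a \emph{Fatou ideal} if the following holds. Whenever $R\in J^+$, $c>0$,
and $B_w$ ($w\in R$) are Borel sets of measure at least $c$, there is a Borel
set $B$ of measure at least $c$ such that $\{w\in R:\,x\in B_w\}\in J^+$ for all
$x\in B$.
\end{Def}

Ideals satisfying Fatou's lemma were studied by Solecki \cite{So}. Laver
forcing itself preserves outer measure (Woodin; Judah and Shelah \cite{JS90}),
and for definable ideals the connection between the two properties is known,
see \cite{Za}. Our ideals need not be definable. The theorem is the combination
of the next two lemmas.

\begin{Lem}\label{lem:fatou}
If $X=\dom g$ is universally null, then $J_g$ is a Fatou ideal.
\end{Lem}

\begin{proof}
Put $R_x:=\{w\in R:\,x\in B_w\}$. The set of pairs $(x,\sigma)$ such that
$\sigma$ is a minimal pattern killing $R_x$ is Borel. By Lemma
\ref{lem:minimal} its sections are countable. So the Lusin--Novikov theorem
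yields Borel functions $\varphi_n:2^\omega\to2^\omega$ such that the domain of
every such $\sigma$ is contained in $\{\varphi_n(x):\,n\in\omega\}$.

Let $Y$ be the countable set of all $y$ such that $\varphi_n^{-1}\{y\}$ is not
null for some $n$. Outside of $Y$, the image of $\Leb$ under $\varphi_n$ is
atomless. Hence $\bigcup_n\varphi_n^{-1}(X\setminus Y)$ is contained in a Borel
null set $Z$. Let $\sigma_0\subseteq\sigma_1\subseteq\dots$ be patterns with
union $g\re Y$. If $x\notin Z$ and $R_x\in J_g$, then some minimal pattern
killing $R_x$ is contained in $g$, and therefore in some $\sigma_m$. So we can
take
\[ B:=\bigcap_mS_m\setminus Z,\quad\text{where }
S_m:=\{x:\,\sigma_m\text{ does not kill }R_x\}, \]
provided that each of the decreasing Borel sets $S_m$ has measure at least $c$.

Fix $m$ and put $R':=R\cap\Omega[\sigma_m]$. Choose an infinite $L$ on which
$\mu_i(R')$ is bounded away from $0$. For $i\in L$ let
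$u_i(x):=\mu_i(R'\cap R_x)/\mu_i(R')$. Then $0\leq u_i\leq1$ and
$\int u_i\geq c$. Outside of $S_m$, the $u_i$ converge to $0$ along $L$. By
dominated convergence, $\Leb(S_m)\geq c$.
\end{proof}

\begin{Lem}\label{lem:fatoupres}
If $J$ is a Fatou ideal, then $\bL(J)$ strongly preserves
$\cC_{\Leb}$--generics.
\end{Lem}

\begin{proof}
We use a pure version of the interpretation of a name by a Borel set
\cite[Definition 3.8]{KS}. Let $\n f$ be a name for a sequence of clopen sets.
Call a Borel set $A$ \emph{negligible} for $(p,\n f)$ if there are no $c>0$ and
$q\leq_0p$ with $q\Vdash\Leb(A\cap C(\n f))\geq c$.

The negligible sets form a $\sigma$--ideal. Indeed, let $q,c$ witness that
$A=\bigcup_iA_i$ is not negligible. Choose $M$ with
$\Leb(A\setminus\bigcup_{i<M}A_i)<c/2$. By Lemma \ref{lem:pure}, there are $i<M$
and $q'\leq_0q$ forcing $\Leb(A_i\cap C(\n f))\geq c/(2M)$.

Null sets are negligible. So modulo null there is a largest negligible set. Fix
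one, and let $T(p,\n f)$ be its complement. Then for Borel sets $A$,
\begin{equation}\label{eq:T}
p\Vdash\Leb(A\cap C(\n f))\geq c\quad\text{implies}\quad
\Leb(A\cap T(p,\n f))\geq c,
\end{equation}
since otherwise $A\setminus T(p,\n f)$ would not be negligible.

Fix $N$ and a random real $\eta$ over $N$. We take the sets $T(p,\n f)$ from $N$
whenever $(p,\n f)\in N$. Let $\cG$ consist of the pairs $(p,\n f)\in N$ with
$\eta\in T(p,\n f)$. Again we check Lemma \ref{lem:criterion}.

(a) If $p$ forces $U\subseteq\n f(n)$, then $U$ is negligible. So
$U\cap T(p,\n f)$ is a null set in $N$, and $\eta\notin U$.

(b) Let $s$ be the stem of $p$. Call a Borel set $B$ suitable if there are $j$
and $q\leq_0p$ securing $D$ such that for all $x\in B$
\[ \{w\in\suc_q(s):\,x\in T(q^{[s\cat w]},\n f\cup\n h^{\geq j})\}\in J^+. \]
Let $A\subseteq T(p,\n f)$ be Borel and not null. There are $c>0$ and
$q\leq_0p$ securing $D$ and forcing $\Leb(A\cap C(\n f))\geq2c$. If
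$2^{1-j}\leq c$, then $q$ forces $\Leb(A\cap C(\n f\cup\n h^{\geq j}))\geq c$. By
\eqref{eq:T}, each of the sets
\[ B_w:=A\cap T(q^{[s\cat w]},\n f\cup\n h^{\geq j}),\qquad w\in\suc_q(s), \]
has measure at least $c$. As $J$ is a Fatou ideal, $A$ has a suitable subset
which is not null. Consequently, countably many suitable sets cover $T(p,\n f)$
modulo null. By elementarity they and their witnesses can be found in $N$. So
$\eta$ lies in one of them, which gives (b).

Finally let $\n f$, $f^*$ and $(p^m)$ be as in \eqref{eq:merge}, formed from $r$
tests. For Borel $A\subseteq C(f^*)$, the condition $p^m$ forces
$\Leb(A\cap C(\n f))\geq\Leb(A)-r2^{1-m}$. By \eqref{eq:T}, the set
$C(f^*)\setminus\bigcup_mT(p^m,\n f)$ is null. It belongs to $N$, so
$(p^m,\n f)\in\cG$ for some $m$, and Lemma \ref{lem:criterion} applies.
\end{proof}

\section{The Models}\label{sec:models}

Assume GCH. Let $(P_\alpha,\n Q_\alpha:\,\alpha<\omega_2)$ be a countable support
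iteration in which every iterand has the form $\bL_g$, and write $V_\alpha$ for
$V[G_\alpha]$. We use the standard facts about iterations of proper forcings of
size continuum (\cite[III.4.1]{Sh}, \cite{tools}):
\begin{itemize}
\item $P_{\omega_2}$ is proper and $\aleph_2$--cc, CH holds in $V_\alpha$ for
$\alpha<\omega_2$, and $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$ in $V_{\omega_2}$.
\item Each set of at most $\aleph_1$ reals in $V_{\omega_2}$ belongs to some
$V_\alpha$, $\alpha<\omega_2$.
\item $V_{\omega_2}$ is an extension of $V_\alpha$ by the countable support
iteration of the remaining iterands.
\end{itemize}
By bookkeeping, we choose along the way $P_\alpha$--names $\n g_\alpha$ for
partial functions from $2^\omega$ to $2$, so that each such function of size at
most $\aleph_1$ in $V_{\omega_2}$ is $g_\alpha$ for some $\alpha$.

\begin{Lem}\label{lem:BC}
BC holds in $V_{\omega_2}$.
\end{Lem}

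\begin{proof}
It suffices to consider sets $Y$ of size $\aleph_1$. Let $Y\in V_\alpha$. By
Lemma \ref{lem:effect}(2), $Y$ is not smz in $V_{\alpha+1}$. By Theorem
\ref{thm:smz} and Corollary \ref{cor:iter}(1), applied in $V_{\alpha+1}$, it is
not smz in $V_{\omega_2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $Q_\alpha:=\bL_{g_\alpha}$. If $A\subseteq X$ and $|X|=\aleph_1$ in
$V_{\omega_2}$, then the characteristic function of $A$ on $X$ is some
$g_\alpha$. By Lemma \ref{lem:effect}(1), $A$ is relatively $F_\sigma$ in $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:null}]
Let $Q_\alpha:=\bL_{g_\alpha}$ if $\dom g_\alpha$ is universally null in
$V_\alpha$, and $Q_\alpha:=\bL_\emptyset$ otherwise. By Theorem \ref{thm:random}
and Corollary \ref{cor:iter}(2), non--null sets of any $V_\alpha$ remain non--null
in $V_{\omega_2}$. In particular this holds for $2^\omega\cap V$. By the
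isomorphism theorem for measures, it also holds with respect to each atomless
Borel probability measure of $V_\alpha$.

So if $X$ is universally null and of size at most $\aleph_1$ in $V_{\omega_2}$,
then it is universally null in each $V_\alpha$ that contains it. Hence we have
forced with $\bL_g$ for every $g:X\to2$, and $X$ is a Q--set.

Conversely, let $X$ be a Q--set. Then $2^{|X|}\leq2^{\aleph_0}=\aleph_2$, so
$|X|\leq\aleph_1$. The trace on $X$ of an atomless finite Borel measure is defined
on all subsets of $X$ and vanishes on points. By Ulam's theorem it is zero. So
$X$ is universally null.
\end{proof}

\noindent Notes:\\
1. In the second model, BC can also be obtained without section \ref{sec:smz}.
Pawlikowski \cite{Pa} showed that $Y$ is smz iff $Y+F$ is null for all closed
null sets $F$. So a forcing that keeps old sets non--null keeps old sets
non--smz. This route to BC is the one taken in \cite{GKSW}.\\
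2. The tangent disc space over an uncountable Q--set is a separable normal Moore
space which is not metrizable \cite{Bing}. So the existence of such a space is
consistent with BC.

\section*{The Diagram of Implications}
\addcontentsline{toc}{section}{The Diagram of Implications}

For countable support iterations of the forcings $\bL_g$ we have:\\[2ex]
\label{diagram}\centerline{\xymatrix@M+=1ex@C=3em@R=3em{
*+\txt{$\dom g$\\universally null}\ar[r]^-{\text{\ref{thm:random}}}\ar[d]
&*+\txt{strongly pres.\\$\cC_{\Leb}$--generics}\ar[r]^-{\text{\ref{cor:iter}}}
&*+\txt{old sets stay\\non--null}\ar[d]^{\text{\cite{Pa}}}
\\
*+\txt{$g$ arbitrary}\ar[r]^-{\text{\ref{thm:smz}}}
&*+\txt{strongly pres.\\$\cC_\ell$--generics}\ar[r]^-{\text{\ref{cor:iter}}}
&*+\txt{old sets stay\\non--smz}
}}

\end{document}
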